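# Forbidden induced subgraphs of simple-triangle graphs and tolerance graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simple-triangle graphs are the intersection graphs of triangles with the apex on one line and the base on a parallel line. They generalize interval graphs and permutation graphs, whose minimal forbidden induced subgraphs have been known since the 1960s. Takaoka asked whether simple-triangle graphs also have a forbidden characterization. This paper shows that no comparable list exists: *every* simple-triangle graph is an induced subgraph of a minimal forbidden graph of linear size. The same holds for triangle graphs, parallelogram graphs, and tolerance graphs, but not for trapezoid graphs. We also characterize simple-triangle graphs by two kinds of forbidden walks, and we show that their recognition is NL-complete.

## 1. Introduction

Fix two parallel lines $L_1$ and $L_2$. An interval on each line spans a trapezoid, and the intersection graphs of such trapezoids are the *trapezoid graphs* [4, 5]. Three classes arise by restricting the shapes. For *simple-triangle graphs* the interval on $L_1$ is a point, for *triangle graphs* one of the two intervals is a point [4], and for *parallelogram graphs* the two intervals have equal length. All three contain the interval graphs and the permutation graphs. Parallelogram graphs are exactly the bounded tolerance graphs [2], a subclass of the *tolerance graphs* [15].

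Recognition is NP-complete for triangle, parallelogram, and tolerance graphs [21, 23]. For simple-triangle graphs, Mertzios [22] found a polynomial-time algorithm. Takaoka [26] reduced the running time to $O(nm)$ and asked for a forbidden characterization.

The models for this question are the lists of Lekkerkerker and Boland [20] for interval graphs and of Gallai [12] for comparability graphs, and hence for permutation graphs. Apart from a bounded number of vertices, each graph in these lists is a path or the complement of a path. For the orders of trapezoid graphs, Felsner [8] described the minimal forbidden orders in terms of the bipartite ones and classified most of them.

We show that the classes in between behave in the opposite way: their minimal forbidden graphs contain every member of the class. Trotter and Ross [27] proved a theorem of this type for orders of dimension at most $t$ with $t\ge3$, where recognition is NP-complete. Simple-triangle graphs have this property although they can be recognized efficiently. The property disappears again for trapezoid graphs. On the positive side, we derive from [26] a characterization of simple-triangle graphs by forbidden walks, and we show that their recognition is NL-complete.

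Section 2 states the theorems, Section 3 proves them, and Section 4 gives some open problems.

## 2. The forbidden structures

### 2.1. Preliminaries

**Notation.** Graphs are finite and simple, and "contains" refers to induced subgraphs. A *minimal forbidden graph* for a hereditary class is a graph outside the class whose proper induced subgraphs are all in the class. A *4-hole* is a chordless cycle of length 4. For points of the plane, $p<q$ means $p_1<q_1$ and $p_2<q_2$. We call $p_2$ the *height* of $p$.

**Comparability graphs.** Two ordered non-edges $(u,v)$ and $(u',v)$ of $G$ *force* each other if $uu'$ is an edge, and so do $(v,u)$ and $(v,u')$. Non-edges connected by a sequence of forcings are *equivalent*. A non-edge is *invertible* if it is equivalent to its reversal. Every transitive orientation of the complement $\overline G$ is closed under forcing, and $G$ is a *cocomparability graph* if such an orientation exists.

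The *color classes* of a graph are the classes of the equivalence on its edges generated by relating $gh$ to $gh'$ whenever $h,h'$ are nonadjacent. A *module* is a vertex set $M$ such that each vertex outside $M$ is adjacent to all or none of $M$. A graph with only trivial modules is *prime*. A subset of an order is *autonomous* if each other element is below all of it, above all of it, or incomparable with all of it.

**Theorem 1** ([12]; see also [7, 14]).

1. *A graph is a cocomparability graph if and only if it has no invertible non-edge.*
2. *The vertices spanned by a color class form the smallest module containing any given edge of the class. Distinct color classes span distinct sets.*
3. *Any two transitive orientations of a graph differ by a sequence of reversals of autonomous sets. In particular, a prime graph has at most one up to reversal.*

**Box models.** Following [11], a *box model* of an order $\prec$ assigns to each element $u$ an axis-parallel box with lower left corner $l(u)$ and upper right corner $r(u)$, so that
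$$u\prec w\iff r(u)<l(w).$$
It represents the graph in which incomparable elements are adjacent. The two projections of a box are the two intervals of a trapezoid. Thus simple-triangle graphs are represented by vertical segments, triangle graphs by vertical and horizontal segments, and parallelogram graphs by squares.

The *conflict graph* of $\prec$ has the pairs $(u,w)$ with $u\not\prec w$ as vertices. Two such pairs $(u,w)$ and $(u',w')$ *conflict* if $u\prec w'$ and $u'\prec w$. A pair that conflicts with another consists of two distinct incomparable elements. In a box model, every pair is *witnessed* by a coordinate $k$ with $r_k(u)\ge l_k(w)$. Conflicting pairs have no common witness, since that would give $r_k(u)\ge l_k(w)>r_k(u')\ge l_k(w')>r_k(u)$.

**Theorem 2** ([3, 6]). *An order has a box model if and only if its conflict graph is bipartite.*

**Tolerance graphs.** In a tolerance graph, each vertex $u$ has an interval $I_u=[a_u,b_u]$ and a tolerance $\theta_u>0$, and $uw$ is an edge when $|I_u\cap I_w|\ge\min(\theta_u,\theta_w)$. The vertex $u$ is *bounded* if $\theta_u\le|I_u|$.

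We use a planar form of this definition (compare [13]). Put $d(p)=p_1-p_2$. A bounded vertex $u$ becomes the square with $l(u)=(a_u+\theta_u,a_u)$ and $r(u)=(b_u,b_u-\theta_u)$. These squares form a box model for the bounded vertices. An unbounded vertex $v$ becomes the point $p=(b_v,a_v)$. Unbounded vertices are pairwise nonadjacent, and $v$ is adjacent to a bounded vertex $u$ exactly when
$$d(l(u))\le d(p),\qquad l_1(u)\le p_1,\qquad r_2(u)\ge p_2. \tag{1}$$
Conversely, any family of squares and points defines a tolerance graph in this way, since a translation makes all values of $d$ positive.

A given representation may be assumed to be in *general position*: no box is a point, corners and points of different vertices share no coordinate, and different squares and points have different values of $d$. To achieve this, first lengthen all segments or intervals slightly. Then separate collinear segments, moving higher vertical ones to the left and treating horizontal ones symmetrically. Small perturbations now preserve the graph.

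**Alternating orientations.** We call an orientation *alternating* if the directions of the edges alternate on every 4-hole. (Hoàng's definition [17] also covers longer holes, which we do not need.) We use two results of Takaoka. The second is proved in this form in [26, Section 3].

**Theorem 3** ([25, 26]). *Let $\prec$ be a transitive orientation of $\overline G$.*

1. *If $G$ is a simple-triangle graph, then it has an alternating orientation whose union with $\prec$ is acyclic.*
2. *Suppose that the edges lying on 4-holes can be oriented so that every 4-hole alternates and no vertices satisfy $a\to b\to c\prec a$. Then $G$ is a simple-triangle graph.*

### 2.2. Minimal forbidden graphs

The following is our main result.

**Theorem 4.** *Let $\mathcal C$ be the class of simple-triangle graphs, triangle graphs, parallelogram graphs, or tolerance graphs. Every $n$-vertex graph in $\mathcal C$ is an induced subgraph of a minimal forbidden graph for $\mathcal C$ with $O(n)$ vertices. For simple-triangle graphs and parallelogram graphs, $12n+8$ vertices suffice.*

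Thus the proper induced subgraphs of the minimal forbidden graphs are exactly the members of $\mathcal C$.

It also follows that $\mathcal C$ has $2^{\Theta(N\log N)}$ minimal forbidden graphs with at most $N$ vertices, against $O(N)$ in the classical lists. For the lower bound, there are $2^{\Omega(n\log n)}$ nonisomorphic interval graphs on $n$ vertices [28], and one graph on $N$ vertices contains at most $2^N$ of them. For the upper bound, a minimal forbidden graph is a member of $\mathcal C$ plus one vertex, and that member is determined by the relative order of $O(N)$ numbers.

The *half graph* $H_k$ has vertices $a_1,\dots,a_k,b_1,\dots,b_k$ and edges $a_ib_j$ for $j\le i$. It is a permutation graph, so the next theorem shows that Theorem 4 fails for trapezoid graphs.

**Theorem 5.** *There is a $k$ such that no minimal forbidden graph for trapezoid graphs contains $H_k$.*

### 2.3. Forbidden walks

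Two ordered edges $(u,v)$ and $(u',v)$ *force* each other if $u,v,u'$ are consecutive on a 4-hole, and so do $(v,u)$ and $(v,u')$. A *hinge* is a chordless path $(v_1,\dots,v_5)$ such that each of $(v_1,v_2,v_3)$ and $(v_3,v_4,v_5)$ lies on a 4-hole. Its *base* is the non-edge $(v_2,v_4)$, and its *steps* are
$$(v_3,v_2)\Rightarrow(v_3,v_4)\qquad\text{and}\qquad(v_4,v_3)\Rightarrow(v_2,v_3).$$
A *knot* is a cyclic sequence of ordered edges such that

- each term leads to the next by forcing or by a step of a hinge,
- all the hinges used have equivalent bases, and
- some edge occurs in both directions.

**Theorem 6.** *A graph is a simple-triangle graph if and only if it has neither an invertible non-edge nor a knot.*

**Theorem 7.** *The recognition of simple-triangle graphs is NL-complete under logspace reductions, even for trapezoid graphs.*

Forcing is symmetric, whereas the steps of a hinge go one way. Undirected connectivity is decidable in logarithmic space [24]. Hence, unless $\mathrm L=\mathrm{NL}$, the hinges cannot be replaced by symmetric forcing rules on tuples of bounded size that can be checked in logarithmic space.

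## 3. Proofs of the theorems

To prove Theorem 4 for a graph $H\in\mathcal C$, we construct a graph $G$ of linear size such that

- $G$ contains $H$,
- $G\notin\mathcal C$, and
- $G-v\in\mathcal C$ for every vertex $v$ of $H$.

Every minimal forbidden graph inside $G$ then contains all of $H$.

### 3.1. Definitions and facts

The first two claims are known in substance (see [16] for the first and [9, 15] for the second). We prove them in the form we need.

**Claim 8.** *If $G$ is a trapezoid graph, then every transitive orientation of $\overline G$ has a box model. If $G$ is a triangle graph, the boxes can be chosen to be segments.*

*Proof.* By Theorem 1(3), it suffices to reverse an autonomous set $A$ in a given model. We may assume that $A$ contains elements $a\prec a'$. Choose a point $p$ with $r(a)<p<l(a')$, and replace the boxes of $A$ by a tiny copy of them near $p$, rotated by $180^\circ$. An outside box below $A$ is below the whole copy. An outside box below a member of the copy is below $a'$, and hence below $A$. The same holds for boxes above. ∎

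**Claim 9.** *Every tolerance graph has an acyclic alternating orientation.*

*Proof.* Sort the vertices by tolerance and orient the edges accordingly. A 4-hole that does not alternate can be written as $(a,b,c,e)$ with $\theta_a\le\theta_b\le\theta_c$. Write $[xy]=|I_x\cap I_y|$.

Since $[ac]<\theta_a\le\min([ab],[bc])$, we have $I_a\cap I_b\not\subseteq I_c$ and $I_b\cap I_c\not\subseteq I_a$. Up to reflection, $I_a$ starts and ends before $I_c$ does. Then $I_b$ starts before $I_c$ starts and ends after $I_a$ ends. From $[be]<[ce]$, the interval $I_e$ ends after $I_b$ ends. From $[be]<[bc]$, it starts after $I_c$ starts. Hence $I_a\cap I_e\subseteq I_b\cap I_c$, and $[ae]\le\min([ac],[be])<\min(\theta_a,\theta_e)$, a contradiction. ∎

Our constructions join small crossing patterns by long boxes. A related idea, joining lines of a permutation diagram into trapezoids, is used in the hardness proofs of [21, 23].

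A *site system* consists of a finite set of points, called *sites*, no two of which share a coordinate, and a set of vertices. Each vertex $u$ *starts* at a site $s(u)$ with a color $\sigma(u)\in\{0,1\}$ and *ends* at a site $t(u)>s(u)$ with a color $\tau(u)\in\{0,1\}$. Its *type* is $(\sigma(u),\tau(u))$. Define
$$u\prec w\iff t(u)<s(w),\ \text{ or }\ t(u)=s(w)\text{ and }\tau(u)=\sigma(w).$$
For small $\varepsilon>0$, this order has the box model
$$l(u)=s(u)+\begin{cases}(\varepsilon,3\varepsilon)&\sigma(u)=0,\\(3\varepsilon,\varepsilon)&\sigma(u)=1,\end{cases}\qquad r(u)=t(u)+\begin{cases}(0,2\varepsilon)&\tau(u)=0,\\(2\varepsilon,0)&\tau(u)=1.\end{cases}$$
We always choose $\varepsilon$ last. The graph of the system is the trapezoid graph of this model.

To *switch* a site is to exchange the two colors there. This does not change $\prec$. At a site where no vertex starts, or where no vertex ends, the colors can be changed arbitrarily.

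To *narrow* a box is to move $r(u)$ to the left if $\tau(u)=0$, or to move $l(u)$ to the right if $u$ has type $(1,1)$. To *flatten* it is to move $r(u)$ down if $\tau(u)=1$, or to move $l(u)$ up if $u$ has type $(0,0)$. Thus every type except $(0,1)$ can be narrowed, and every type except $(1,0)$ can be flattened. A pair $(u,w)$ is *separated* if $t(u)$ exceeds $s(w)$ in some coordinate.

**Claim 10.** *After some boxes are narrowed or flattened, the boxes still form a model of $\prec$, provided that $r(u)\not<l(w)$ for every separated pair $(u,w)$.*

*Proof.* Shrinking boxes preserves every relation $u\prec w$. If $u\not\prec w$ and the pair is not separated, then $t(u)=s(w)$ and $\tau(u)\ne\sigma(w)$. If $\tau(u)=1$, then $r_1(u)>l_1(w)$, and neither number is changed. If $\tau(u)=0$, then $r_2(u)>l_2(w)$, and again neither number is changed. ∎

A *rung* is a pair of vertices with the same two sites. It is either *straight*, with types $(0,0)$ and $(1,1)$, or *crossed*, with types $(0,1)$ and $(1,0)$. A site is *full* if some rung starts there and some rung ends there.

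**Claim 11.** *Fix an alternating orientation and a full site. Let $X_c$ be the set of vertices that start or end there with color $c$. Then $X_0$ is completely adjacent to $X_1$, and all these edges are directed from one of the two sets to the other.*

*Proof.* Adjacency follows from the definition of $\prec$. In $X_c$, each ending vertex is nonadjacent to each starting vertex, so the complement of the graph on $X_c$ is connected. Let $x,x'\in X_0$ be nonadjacent, and let $y\in X_1$. Then $y$ has a non-neighbor $y'\in X_1$, and $(x,y,x',y')$ is a 4-hole. Hence $x\to y$ if and only if $x'\to y$. The same holds with the colors exchanged, and the claim follows by connectivity. ∎

We say that the color of the tails *leads* at the site. The same color leads at two full sites joined by a straight rung, and different colors lead if the rung is crossed.

A *twisted ring* is a cycle of full sites in which consecutive sites are joined by rungs, exactly one of which is crossed. A graph with a twisted ring therefore has no alternating orientation. By switching the sites on an arc of the ring, we can make any chosen rung the crossed one. Switching all sites then exchanges the types of its two vertices.

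### 3.2. Simple-triangle graphs and parallelogram graphs

Put $\lambda=0$ for simple-triangle graphs and $\lambda=1$ for parallelogram graphs. In this subsection, let $d(p)=p_1-\lambda p_2$. The permitted boxes are those with $d(l)=d(r)$.

Take a model of $H$ in general position, with vertices $1,\dots,n$ numbered so that the values $d_i=d(l(i))$ increase. Choose $d_0<d_1$ and $d_{n+1}>d_n$. For a small $\eta>0$, the sites are
$$c_{i,j}=(d_i+j\eta+\lambda h_{i,j},\ h_{i,j}),$$
where $1\le j\le6$ for $1\le i\le n$, $j\in\{1,2\}$ for $i=0$, and $j\in\{5,6\}$ for $i=n+1$. The sites with first index $i$ form *column* $i$. The heights are as follows.

- $h_{i,3}=l_2(i)$ and $h_{i,4}=r_2(i)$.
- The *low* sites, with $j\le2$, are lower than all others. The *high* sites, with $j\ge5$, are higher than all others.
- Among the low sites, and among the high sites, heights increase with $(i,j)$ in lexicographic order.

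We choose the heights so that, for $\eta=0$, sites in different columns have different first coordinates. For small $\eta>0$, the value $d(c_{i,j})$ increases with $(i,j)$ in lexicographic order. Hence each column is a chain, and

(∗) no site is above and to the left of a high site, and no site is below and to the right of a low site.

Join consecutive sites of each column by straight rungs. Add straight rungs from $c_{i-1,2}$ to $c_{i,5}$ for $1\le i\le n+1$, and a crossed rung from $c_{0,2}$ to $c_{n+1,5}$. There are $6n+4$ rungs, so the graph $G$ of the system has $12n+8$ vertices. Taking one vertex of each rung from $c_{i,3}$ to $c_{i,4}$ gives a copy of $H$.

**Claim 12.** *$G$ is not in the class, but $G-v$ is in the class for every vertex $v$ of $H$.*

*Proof.* The sites
$$c_{0,2},\ \ c_{1,5},c_{1,4},c_{1,3},c_{1,2},\ \ c_{2,5},\dots,c_{n,2},\ \ c_{n+1,5}$$
form a twisted ring. By Theorem 3(1) and Claim 9, $G$ is not in the class.

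Switch sites so that the rung of $v$ is the only crossed rung and $v$ has type $(0,1)$. Each rung outside the ring has a private site, so it can be kept straight. Now delete $v$. Every remaining box can be narrowed, and it satisfies $d(l)<d(r)$. Narrow it until $d(l)=d(r)$. A box within one column is narrowed by $O(\eta)$.

We apply Claim 10. Let $(u,w)$ be separated. Heights have not changed, so we need only consider the case in which $s(w)$ is above and to the left of $t(u)$. By (∗), $t(u)$ is not high and $s(w)$ is not low. Hence each of $u,w$ lies within one column and was narrowed by $O(\eta)$. The sites $t(u)$ and $s(w)$ are in different columns, so their horizontal distance is bounded below independently of $\eta$. Thus $r_1(u)>l_1(w)$ still holds. ∎

### 3.3. Triangle graphs

Take a model of $H$ by segments in general position, with vertices $1,\dots,n$. Adding an isolated vertex if necessary, we assume $n\ge2$. Let $k_i=(r_1(i),l_2(i+1))$, with indices modulo $n$. The points
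$$l(1),r(1),k_1,\ l(2),r(2),k_2,\ \dots,\ l(n),r(n),k_n$$
are distinct, and cyclically consecutive points lie on a vertical or horizontal line. Join them by rungs, exactly one of which is crossed. At each of these $3n$ points attach two short straight vertical rungs, one ending there and one starting there. This gives a twisted ring.

Each rung of the ring receives a *guard* of five vertices of type $(0,0)$. For a vertical rung, take an interior point of it as the origin and let $\delta>0$ be small. The guard consists of a horizontal segment $z$ from $(-3\delta,0)$ to $(\delta,0)$ and four much shorter horizontal segments:
$$z^-\text{ at }(-4\delta,-\delta),\quad z^+\text{ at }(2\delta,\delta),\quad y^-\text{ at }(-2\delta,2\delta),\quad y^+\text{ at }(-\delta,3\delta).$$
For a horizontal rung, exchange the coordinates. We choose all new endpoints distinct from each other and from the old ones.

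Finally, apply the map $p\mapsto(p_1+\eta p_2,\ p_2+\eta p_1)$ with small $\eta>0$ to all endpoints, and take the images as sites. The images of distinct points $p,q$ satisfy $<$ exactly when $p_1\le q_1$ and $p_2\le q_2$. The graph $G$ of this system has $33n$ vertices. Taking one vertex of each rung from $l(i)$ to $r(i)$ gives a copy of $H$.

**Claim 13.** *$G-v$ is a triangle graph for every vertex $v$ of $H$.*

*Proof.* Switch sites so that the rung of $v$ is the only crossed rung. Give its other vertex type $(1,0)$ if the rung was vertical, and type $(0,1)$ if it was horizontal. Delete $v$. Narrow the boxes that came from vertical segments to width zero, and flatten the others to height zero. Every corner moves by $O(\eta)$. For a separated pair $(u,w)$, the site $t(u)$ exceeds $s(w)$ in some coordinate by an amount bounded below independently of $\eta$. Hence Claim 10 applies. ∎

**Claim 14.** *$G$ is not a triangle graph.*

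*Proof.* Otherwise, by Claim 8, the order $\prec$ has a model by segments. In this proof, $l$ and $r$ refer to that model.

Let $x$ be a vertex of a rung of the ring. Take $x^-\prec x\prec x^+$, where $x^-$ ends at $s(x)$ and $x^+$ starts at $t(x)$. The positions of the guard show that
$$(x^-,z),\ (z^-,x),\ (x^-,y^+),\ (y^-,z^+),\ (z,x^+),\ (x,z^+)$$
is a path in the conflict graph. Thus the first and fifth pairs are witnessed by one coordinate $k$, and the second and sixth by the other coordinate $k'$. We obtain
$$l_k(z)\le r_k(x^-)<l_k(x^+)\le r_k(z),\qquad l_{k'}(x)\le r_{k'}(z^-)<l_{k'}(z^+)\le r_{k'}(x).$$
So $x$ and $z$ are perpendicular. This holds for both vertices of the rung, which are therefore parallel.

At a site of the ring, let $u^c$ be any vertex ending there with color $c$, and let $w^c$ be any vertex starting there with color $c$. Every pair $(u^1,w^0)$ conflicts with every pair $(u^0,w^1)$. If the former pairs are witnessed by the first coordinate, then
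$$r_1(u^0)<l_1(w^0)\le r_1(u^1)<l_1(w^1),\qquad r_2(u^1)<l_2(w^1)\le r_2(u^0)<l_2(w^0).$$
Thus $r(u^0)$ is above and to the left of $r(u^1)$, and $l(w^0)$ is above and to the left of $l(w^1)$. Otherwise the same holds with the colors exchanged. Each site therefore has a well-defined upper left color.

For parallel segments $x,x'$, it is impossible that $l(x)$ is above and to the left of $l(x')$ while $r(x)$ is below and to the right of $r(x')$. Hence the upper left color is preserved along each straight rung of the ring and changes along the crossed rung, a contradiction. ∎

### 3.4. Tolerance graphs

Represent $H$ by squares and points in general position, with vertices $1,\dots,n$. We may assume $n\ge3$. For an unbounded vertex $i$, let $l(i)$ denote its point. Put $d(p)=p_1-p_2$ and $d_i=d(l(i))$, and let $K$ be large.

*Column* $i$ consists of the following sites on the line $d=d_i$: a generic point $c_{i,1}$ below $l(i)$, the point $c_{i,2}=l(i)$, the point $c_{i,3}=r(i)$ if $i$ is bounded, and the point $e_i$ of height $iK$. We then move the $j$th site of each column to the right by $j\eta$, for a small $\eta>0$.

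Add sites $f_i$ of height $(n+i)K$ and a site $g$ of height $(2n+1)K$. Here $d(g)=0$, and the values $d(f_i)$ are a permutation of $1,\dots,n$ to be chosen later. The order on the sites does not depend on this choice. We call the sites $e_i$, $f_i$, and $g$ *remote*.

The bounded vertices of $G$ form the following site system. For each $i$, there are

- a vertex $q_i$ of type $(0,0)$ from $c_{i,1}$ to $c_{i,2}$;
- straight rungs between consecutive sites of the chain $c_{i,2},c_{i,3},e_i,f_i,g$, where $c_{i,3}$ is omitted if $i$ is unbounded;
- a vertex $z_i$ between $f_i$ and $f_{i+1}$, with color 1 at $f_i$ and color 0 at $f_{i+1}$ (indices modulo $n$).

Thus $z_n$ has type $(0,1)$, and the other $z_i$ have type $(1,0)$. Let $x_i$ and $y_i$ be the vertices starting at $c_{i,2}$ with colors 0 and 1, respectively.

The unbounded vertices are $v_1,\dots,v_n,\omega,\omega'$, and they are pairwise nonadjacent. The vertices $\omega$ and $\omega'$ are adjacent to all bounded vertices. The neighbors of $v_i$ are $q_i$, $x_i$, and those vertices within other columns that satisfy (1) for $p=l(i)$ and $\eta=\varepsilon=0$.

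The graph $G$ has at most $11n+2$ vertices. The vertices $x_i$ for bounded $i$ and $v_i$ for unbounded $i$ induce a copy of $H$.

**Claim 15.** *$G$ is not a tolerance graph.*

*Proof.* Consider an alternating orientation. After reversing it if necessary, we have $z_1\to\omega$. The 4-holes
$$(z_1,\omega,x_i,\omega'),\qquad(x_i,\omega,q_i,v_i),\qquad(x_i,v_i,q_i,y_i)$$
give in turn $x_i\to\omega$, $x_i\to v_i$, and $x_i\to y_i$. By Claim 11, color 0 leads at $t(x_i)$, and hence at $f_i$. Thus $z_{i-1}\to z_i$ for every $i$, which is a directed cycle. Now apply Claim 9. ∎

**Claim 16.** *Deleting any vertex of $H$ from $G$ leaves a tolerance graph.*

*Proof.* If $x_m$ is deleted, switch $c_{m,3}$, $e_m$, and $f_m$. Then $y_m$ has type $(1,0)$. If $v_m$ is deleted, switch $f_m$ and all sites of column $m$. In both cases, recolor at $g$ to keep the rungs straight. Each of $z_{m-1}$ and $z_m$ now has equal colors at its two ends. Choose
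$$d(f_{m+1})<d(f_{m+2})<\dots<d(f_{m+n}).$$

Every box can now be made a square. The boxes within columns are wider than tall by $O(\eta)$ and do not have type $(0,1)$, so we narrow them. A vertex $z_i$ that still has type $(1,0)$ is wider than tall, and we narrow it. If $z_n$ still has type $(0,1)$, then it is taller than wide, and we flatten it. All other boxes have equal colors at their ends and allow either operation.

The boxes not within columns have both ends at remote sites, and their corners move by amounts bounded independently of $K$. Let $(u,w)$ be separated. If $t(u)$ or $s(w)$ is remote, then $t(u)$ is higher than $s(w)$ by at least $K/2$. Otherwise both boxes lie within columns and change by only $O(\eta)$. Hence Claim 10 applies.

Place $\omega$ and $\omega'$ far to the lower right, and place each remaining $v_i$ at $p=c_{i,2}+(2\varepsilon,0)$. We check (1).

- For vertices within other columns, (1) gives the prescribed adjacency by general position.
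- The vertices $q_i$ and $x_i$, if present, have type $(0,0)$. Narrowing changed neither $l$ nor $r_2$ for them, and they satisfy (1).
- Every other bounded vertex $u$, including $y_i$, has $l_1(u)>p_1$. ∎

Claims 12–16 prove Theorem 4.

### 3.5. Trapezoid graphs

Let $G$ be a minimal forbidden graph for trapezoid graphs. If $G$ is not a cocomparability graph, then $\overline G$ is in Gallai's list [12]. Deleting a bounded number of vertices then leaves a path or the complement of a path, so $G$ contains no large half graph. It remains to show that a cocomparability graph $G$ of this kind does not contain $H_{10}$.

Suppose it does, and fix a transitive orientation $\prec$ of $\overline G$. Since $H_{10}$ is prime, we may assume by Theorem 1(3) that $a_i\prec a_j$, $b_i\prec b_j$, and $a_i\prec b_j$ for all $i<j$.

Let $X=\{a_3,a_5,a_7,a_9\}$. For $Y\subseteq X$, let $C_Y$ be the conflict graph of the order obtained by deleting $X\setminus Y$. It is an induced subgraph of $C_X$. By Theorem 2 and Claim 8, $C_Y$ is bipartite for $Y\ne X$, while $C_X$ has an odd closed walk $W$. Every element of $X$ must occur in a pair of $W$. Since $X$ is a chain, a pair of $W$ contains at most one element of $X$.

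Choose $W$ with as few occurrences of elements of $X$ as possible. If $a_{i-1}\not\prec w$, then $(a_{i-1},w)$ conflicts with every pair that $(a_i,w)$ conflicts with. This fact and its dual give the following for each $a_i\in X$:

(∗∗) if $(a_i,w)$ occurs in $W$, then $a_{i-1}\prec w$; if $(w,a_i)$ occurs in $W$, then $w\prec a_{i+1}$.

Put $p_0=(b_1,a_{10})$.

**Claim 17.** *Let $Y\subseteq X$ have two elements. A subwalk of $W$ that lies in $C_Y$ and involves both elements of $Y$ is in the component of $p_0$ in $C_Y$.*

*Proof.* We use the sets of Felsner, Habib, and Möhring [10], which are also the main tool of [8]. In the order with $X\setminus Y$ deleted, let
$$\mu(w)=\{u: u\prec w\},\qquad\gamma(u)=\bigcap_{w\succ u}\mu(w),$$
where an empty intersection is the whole ground set. Then $\mu(u)\subseteq\gamma(u)$, and $u\prec w$ if and only if $\gamma(u)\subseteq\mu(w)$. Let $J$ be the graph on these sets in which two sets are adjacent if neither contains the other.

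We first show that the map $(u,w)\mapsto\gamma(u)\mu(w)$ sends two nonisolated pairs into the same color class of $J$ exactly when they are in the same component of $C_Y$. If $(u,w)$ and $(u',w')$ conflict, then both sets of the chain $\gamma(u)\subseteq\mu(w')$ are adjacent to both sets of the chain $\gamma(u')\subseteq\mu(w)$. So the two images are edges of one color class.

For the converse, define for each edge $gh$ of $J$
$$E(g,h)=\{(u,w): u\in g,\ h\subseteq\mu(w),\ u\not\prec w\}.$$
This set is nonempty because $h$ is an intersection of sets $\mu(w)$. Every pair in $E(g,h)$ conflicts with every pair in $E(h,g)$, so both sets lie in one component. If $gh'$ is another edge with $h\subseteq h'$, then $E(h,g)\subseteq E(h',g)$. Hence this component depends only on the color class of $gh$. Finally, $(u,w)\in E(\gamma(u),\mu(w))$, which proves the converse.

Let $M$ and $M_0$ be the modules spanned by the color classes of the subwalk and of $p_0$, respectively. Both are convex under inclusion: an outside set lying between two members would be comparable with all members, and would split the module into two parts with no edge between them. By Theorem 1(2), it suffices to prove $M=M_0$.

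The pair $p_0$ conflicts with $(a_i,b_i)$ for $i=2,4,6,8$. So $M_0$ contains $\gamma(a_2)$ and $\mu(a_{10})$, and hence every set between them. Suppose that the subwalk contains $(a_i,w)$ with $a_i\in Y$. By (∗∗), the set $\mu(w)$ contains $\gamma(a_{i-1})\in M_0$, and it is adjacent to $\gamma(a_i)\in M_0$. Thus $\mu(w)\in M_0$. For a pair $(w,a_i)$, the sets $\mu(a_i)$ and $\mu(a_{i+1})$ show in the same way that $\gamma(w)\in M_0$. In either case $M_0$ contains an edge of the class of the subwalk, so $M\subseteq M_0$.

Write $Y=\{a_i,a_j\}$ with $j\ge i+2$. The module $M$ contains one of $\mu(a_i),\gamma(a_i)$ and one of $\mu(a_j),\gamma(a_j)$. By convexity it contains $\gamma(a_i)$ and $\gamma(a_{i+1})$. The set $\mu(b_{i+1})$ contains the first and is adjacent to the second, so it belongs to $M$. Hence $M$ contains the image of $(a_{i+1},b_{i+1})$, and $M_0\subseteq M$. ∎

*Proof of Theorem 5.* List the occurrences of elements of $X$ around $W$, and cut this cyclic list into maximal runs of the same element. Let $x_j$ be the element of the $j$th run, and let $q_j$ be the first pair of that run. The subwalk $W_j$ from $q_j$ to $q_{j+1}$ lies in $C_{\{x_j,x_{j+1}\}}$. By Claim 17, it is connected to $p_0$ there.

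The graph $C_{\{x_{j-1},x_j,x_{j+1}\}}$ is bipartite, so all its walks from $p_0$ to $q_j$ have the same parity $\pi_j$. The graph $C_{\{x_j,x_{j+1}\}}$ is contained in both graphs that define $\pi_j$ and $\pi_{j+1}$. Therefore $W_j$ has parity $\pi_j+\pi_{j+1}$. Summing over $j$ shows that $W$ is even, a contradiction. ∎

### 3.6. Forbidden walks and NL-completeness

*Proof of Theorem 6.* Let $G$ be a simple-triangle graph. It has no invertible non-edge by Theorem 1(1). Theorem 3(1) gives a linear ordering of the vertices in which forcing takes increasing pairs to increasing pairs. Suppose that $G$ has a knot. After reversing the ordering if necessary, all its bases are increasing. Then its steps also take increasing pairs to increasing pairs. Hence both directions of some edge are increasing, a contradiction.

Conversely, suppose that $G$ has neither obstruction, and fix a transitive orientation $\prec$ of $\overline G$. Regard the two directions of each edge on a 4-hole as complementary literals. Take as implications all forcings between ordered edges and the steps of all hinges with $v_2\prec v_4$. This system is closed under contraposition. If it is unsatisfiable, it has a closed walk through a literal and its negation [1].

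Forcing preserves the smallest module containing a pair. A path on five vertices is prime, so all pairs in a hinge also have the same smallest module. By Theorem 1(2), all bases used by the walk lie in one color class of $\overline G$. They all belong to $\prec$, so they are equivalent, and the walk is a knot. Hence the system is satisfiable. A solution orients the edges on 4-holes so that every 4-hole alternates.

By Theorem 3(2), it remains to exclude $a\to b\to c\prec a$. Let $b'$ be opposite to $b$ on a 4-hole through $ab$, and let $b''$ be opposite to $b$ on a 4-hole through $bc$. If $b'c$ were an edge, the 4-hole $(a,b,c,b')$ would not alternate. So $b'$ and $c$ are comparable. Since $ab'$ and $bc$ are edges, transitivity gives $c\prec b'$ and then $b\prec b'$. Symmetrically, $b''\prec a$ and $b''\prec b$. Thus $(b'',c,b,a,b')$ is a hinge with $c\prec a$. Its step $(b,c)\Rightarrow(b,a)$ is violated, a contradiction. ∎

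*Proof of Theorem 7.* An invertible non-edge or a knot can be guessed one term at a time in logarithmic space. For a knot, we store one base and guess a forcing sequence from it to each other base. Since NL is closed under complementation [18], the problem is in NL.

We reduce from 2-satisfiability, which is NL-complete. Let $\phi$ have variables $x_1,\dots,x_n$. We may assume that each clause involves two distinct variables. Take sites $p_0<p_1<\dots<p_{n+1}$. For $1\le i\le n$, add straight rungs from $p_0$ to $p_i$ and from $p_i$ to $p_{n+1}$. A clause on $x_i$ and $x_j$ with $i<j$ excludes one pair of values $(x_i,x_j)=(\alpha,\beta)$. For this clause, add a vertex from $p_i$ to $p_j$ of type $(\alpha,1-\beta)$. The graph $G_\phi$ of this system is a trapezoid graph and is computable in logarithmic space.

Given a satisfying assignment, switch each $p_i$ with $x_i=1$. Recolor at $p_0$ and $p_{n+1}$ to keep the rungs straight. A clause vertex would have type $(0,1)$ only if its clause were violated, so every box can be narrowed to width zero. The sites form a chain and heights are unchanged, so Claim 10 applies. Hence $G_\phi$ is a simple-triangle graph.

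Conversely, let $G_\phi$ be a simple-triangle graph. Take the orientation of Theorem 3(1), and let $x_i$ be the leading color at $p_i$. Suppose that the clause of a vertex $b$ from $p_i$ to $p_j$ is violated. Then $b$ has the leading color at $p_i$ and the other color at $p_j$. Hence $b\to c$ for a vertex $c$ ending at $p_i$, and $a\to b$ for a vertex $a$ starting at $p_j$. Since $c\prec a$, this contradicts acyclicity. ∎

If $\phi$ has $m$ clauses and each rung is repeated $m+1$ times, the same proof gives more. The least number of vertices whose deletion leaves a simple-triangle graph then equals the least number of violated clauses. By [19], under the Unique Games Conjecture it is NP-hard to approximate this deletion number within any constant factor.

## 4. Concluding remarks

The question of [26] has an answer in two parts. Simple-triangle graphs are characterized by the absence of invertible non-edges and knots (Theorem 6). This cannot be refined to a list like those of Lekkerkerker–Boland and Gallai, because the minimal forbidden graphs contain every simple-triangle graph (Theorem 4). Triangle, parallelogram, and tolerance graphs share this property, while interval, permutation, and trapezoid graphs do not (Theorem 5).

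We close with three questions.

- Do the minimal forbidden graphs for trapezoid graphs have bounded clique-width?
- Does Theorem 4 hold for unit tolerance graphs and proper tolerance graphs?
- Is vertex deletion to simple-triangle graphs fixed-parameter tractable?
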